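\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\leg}{\chi_{\frac12}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A short proof of the Fundamental Theorem modulo $p^m$]{A short proof of the Fundamental Theorem of prehomogeneous vector spaces modulo $p^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers and Herremans computed the Fourier transform of $\chi(f)$ over $\cO_K/\cP^m$, for $f$ a regular relative invariant of a prehomogeneous vector space, $\chi$ a primitive character, $\cP$ a large prime of a number field $K$, and $m\geq2$. We derive their theorem, including the vanishing statement and the values of all constants, from one Taylor expansion of order two. The proof applies to every prime $\cP$ at which $2$, the degree of $f$ and the leading coefficient of the Bernstein--Sato polynomial are units.
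\end{abstract}
\maketitle

\section{Introduction}

We give a short and elementary proof of the Fundamental Theorem of prehomogeneous vector spaces over the finite rings $\cO_K/\cP^m$ with $m\geq 2$. Theorems of this name say that the Fourier transform takes a character of a relative invariant to the inverse character of the dual invariant, up to simple factors. The archimedean version is due to M.~Sato \cite{Sato}, the $p$-adic one to J.~Igusa \cite{Igusa}, and the one over finite fields to J.~Denef and A.~Gyoja \cite{DG}; see also \cite{KP}. The version over $\cO_K/\cP^m$ is due to R.~Cluckers and A.~Herremans \cite{CH}, whose proof is the only earlier one known to us.

The setting is that of \cite{CH}. Let $(G,\rho,V)$ be a reductive prehomogeneous vector space of dimension $n\geq1$, defined over a number field $K\subset\C$. Let $f$ be a relative invariant with character $\phi$ which is regular, in the sense that $\Omega:=\{f\neq0\}$ is one $G$-orbit. Let $f^\vee$ be a relative invariant of the dual space $V^\vee$ with character $\phi^{-1}$, and put $\Omega^\vee:=\{f^\vee\neq0\}$. We use coordinates $x$ on $V$ and $y$ on $V^\vee$ coming from dual $K$-bases, write $y\cdot x$ for the pairing, and assume that $f\in\cO_K[x]$ and $f^\vee\in\cO_K[y]$.

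The following classical facts over $\C$ are part of this setting (see \cite[\S4]{SK}, \cite[\S1]{Gyoja}), and they are all that we use about prehomogeneous vector spaces. The polynomials $f$ and $f^\vee$ are homogeneous of the same degree $d\geq 1$. The maps
\[
F:=\grad\log f:\Omega\to\Omega^\vee,\qquad
F^\vee:=\grad\log f^\vee:\Omega^\vee\to\Omega
\]
are inverse to each other. Finally, $f^\vee(\grad_x)f^{s+1}=b(s)f^s$ for a polynomial $b(s)$, the Bernstein--Sato polynomial. We denote its leading coefficient by $b_0\in K^\times$.

Call a prime ideal $\cP$ of $\cO_K$ \emph{good} if $2$, $d$ and $b_0$ are units at $\cP$. Only finitely many primes are not good.

\begin{theorem}[{\cite[Theorem 1.1]{CH}}]\label{thmA}
Let $\cP$ be a good prime of norm $q$, let $m\geq2$, and put $R:=\cO_K/\cP^m$. Let $\psi$ be a primitive additive character of $R$ and $\chi$ a primitive character of $R^\times$, with $\chi=0$ on non-units. For $L\in R^n$ put
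\[
S(L):=\sum_{x\in R^n}\chi(f(x))\,\psi(L\cdot x).
\]
\begin{enumerate}
\item If $f^\vee(L)$ is a unit of $R$, then
\[
S(L)=q^{mn/2}\left(\frac{\sum_{t\in R}\chi^d(t)\psi(t)}{q^{m/2}}\right)
\chi\Big(\frac{b_0f^\vee(L)^{-1}}{d^d}\Big)\,\alpha(\chi,m)^{n-1}\kappa^\vee(L),
\]
with a sign $\kappa^\vee(L)$ and a fourth root of unity $\alpha(\chi,m)$.
\item If $f^\vee(L)$ is not a unit of $R$, then $S(L)=0$.
\end{enumerate}
\end{theorem}

The constants are given by the next theorem. Let $\leg$ be the quadratic character of $k:=\cO_K/\cP$, applied to elements of $R$ through their residues. Fix a generator $\pi$ of the maximal ideal of $R$, and let $\psi'$ be the additive character $t\mapsto\chi(1+\pi^{m-1}t)$ of $k$. Let $H$ and $H^\vee$ be the Hessian matrices of $\log f$ and $\log f^\vee$, that is, the Jacobian matrices of $F$ and $F^\vee$. Put $h^\vee(L):=\det H^\vee(L)$. In case (1) this is a unit by Lemma \ref{duality}, so its class in $k^\times/k^{\times2}$ is the discriminant used in \cite{CH}.

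\begin{theorem}[{\cite[Theorem 1.3]{CH}}]\label{thmB}
The formula of Theorem \ref{thmA}(1) holds with
\[
\kappa^\vee(L)=\leg\big(-d\,2^{n-1}h^\vee(L)\big)^m
\]
and
\begin{equation}\label{alpha}
\alpha(\chi,m)=
\begin{cases}
1&\text{for $m$ even,}\\
q^{-1/2}\sum_{t\in k}\leg(t)\psi'(t)&\text{for $m$ odd.}
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}\label{sign}
The square of the quadratic Gauss sum in \eqref{alpha} is $\leg(-1)q$. Hence $\alpha(\chi,m)=\pm1$, except that $\alpha(\chi,m)=\pm\sqrt{-1}$ when $m$ is odd and $q\equiv3\bmod4$. Theorem 1.1 in the arXiv version of \cite{CH} calls $\alpha(\chi,m)$ a sign in all cases. This is a slip of wording: the value computed there is \eqref{alpha}.
\end{remark}

In \cite{CH}, the sum $S(L)$ is factored into a Gauss sum and a sum over the hyperplane $L\cdot x=1$. The second factor is evaluated with a $p$-adic Morse lemma, together with results of \cite{DG} on the critical point and the Hessian of $f$ on that hyperplane, transferred to large characteristic. Part (2) is then deduced from part (1) by Parseval's identity.

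None of these steps is needed if one stays on the whole space. After a rescaling of $x$, the summand of $S(L)$ is stationary where $F(x)=L$. In case (2) this equation has no solution. In case (1) its only solution is $F^\vee(L)$, and the Hessian there is $H^\vee(L)^{-1}$ by the chain rule. With the preparations of \S\ref{sec:prelim} and \S\ref{sec:grad}, this gives $S(L)$ in closed form (\S\ref{sec:fourier}). The Gauss sum in Theorem \ref{thmA} is the case $f=x^d$ of the same formula, and both theorems follow by division (\S\ref{sec:applic}).

The technique is the classical method of stationary phase modulo prime powers. For Gauss sums it goes back to Lamprecht \cite{Lamprecht} and Odoni \cite{Odoni}; general forms are in \cite{DF}, \cite{Fisher} and \cite[\S12.3]{IK}. Stationary phase is combined with the invertibility of $\grad\log f$ in \cite{KP} over finite fields, and with the closely related Legendre transform in \cite{EKP} over archimedean fields. Our contribution is the direct route to the theorems of \cite{CH} described above. We do not assume any result of these works.

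\section{Preliminaries on characters}\label{sec:prelim}

We keep the notation and hypotheses of Theorem \ref{thmA}, and define $\alpha=\alpha(\chi,m)$ by \eqref{alpha}. Primitivity means that $\chi$ is non-trivial on $1+\pi^{m-1}R$ and that $\psi$ is non-trivial on $\pi^{m-1}R$, hence on every non-zero ideal of $R$. Put
\[
I:=\pi^{\lceil m/2\rceil}R,\qquad J:=\pi^{\lfloor m/2\rfloor}R.
\]
Then $J$ is the annihilator of $I$. Since $m\geq2$, we have $I\subset J\subset\pi R$ and $I^2=J^3=0$. If $v\in R^n$ is not in $JR^n$, then $v\cdot IR^n$ is a non-zero ideal, and so
\begin{equation}\label{orth}
\sum_{z\in IR^n}\psi(v\cdot z)=0 .
\end{equation}

The two lemmas of this section are standard; for the second, compare \cite[\S2]{CH}.

\begin{lemma}\label{unit}
There is an $a\in R^\times$ such that $\chi(1+t+\frac12t^2)=\psi(-at)$ for all $t\in J$.
\end{lemma}

\begin{proof}
As $J^3=0$, the map $t\mapsto1+t+\frac12t^2$ is a homomorphism from $(J,+)$ to $R^\times$. The left-hand side is therefore a character of $J$, and it extends to $(R,+)$. The characters $t\mapsto\psi(-at)$ with $a\in R$ are pairwise distinct, so they exhaust the characters of $(R,+)$. This gives $a$. On $\pi^{m-1}R$ the left-hand side equals $\chi(1+t)$ and is non-trivial, so $a$ is a unit.
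\end{proof}

We fix such an $a$; it does not depend on $f$. For a symmetric matrix $M$, write $M[z]:=z\cdot Mz$.

\begin{lemma}\label{gauss}
If $M\in GL_n(R)$ is symmetric, then
\[
\sum_{z\in JR^n}\chi\big(1+\tfrac12M[z]\big)=q^{mn/2}\,\alpha^n\,\leg(2^n\det M)^m .
\]
\end{lemma}

\begin{proof}
For $m$ even, $J^2=0$ and each of the $q^{mn/2}$ terms is $1$. For $m=2r+1$, write $z=\pi^rw$ with $w$ running modulo $\pi^{r+1}$. The sum becomes $q^{rn}\sum_{w\in k^n}\psi'(\frac12M[w])$. In a suitable basis of $k^n$ we have $\frac12M[w]=\sum_i\lambda_iw_i^2$, where $\prod_i\lambda_i$ equals $2^n\det M$ up to a non-zero square. Now multiply the $n$ sums
\[
\sum_{w\in k}\psi'(\lambda_iw^2)=\sum_{t\in k}\big(1+\leg(t)\big)\psi'(\lambda_it)=\leg(\lambda_i)\,q^{1/2}\alpha .\qedhere
\]
\end{proof}

\section{The logarithmic gradient modulo $\cP^m$}\label{sec:grad}

We check that the duality between $F$ and $F^\vee$ survives reduction at a good prime. For a quotient $B$ of $R$, let $\Omega(B)$ and $\Omega^\vee(B)$ be the subsets of $B^n$ on which $f$ and $f^\vee$, respectively, take unit values.

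\begin{lemma}\label{duality}
The maps $F$ and $F^\vee$ induce mutually inverse bijections between $\Omega(B)$ and $\Omega^\vee(B)$. For $L\in\Omega^\vee(B)$ and $c:=F^\vee(L)$ one has
\begin{equation}\label{three}
f(c)f^\vee(L)=b_0,\qquad L\cdot c=d,\qquad H(c)H^\vee(L)=1_n .
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{three} over $\C$. The second identity is Euler's formula for $f^\vee$, and the third is the chain rule for $F\circ F^\vee=\mathrm{id}$. The first is also well known (cf.\ \cite[Lemma 1.8]{Gyoja}), and is seen as follows. By induction on the multi-index $\nu$,
\[
\partial^\nu f^{s+1}=\big(s^{|\nu|}F^\nu+\text{terms of lower degree in }s\big)f^{s+1}.
\]
Hence $b(s)$ has degree at most $d$, and its coefficient of $s^d$ is $f(x)f^\vee(F(x))$ for every $x\in\Omega$. This is non-zero because $F(x)\in\Omega^\vee$, so it equals $b_0$. Now take $x=c$.

Let $A$ be the localization of $\cO_K$ at $\cP$. We have just seen that $1/f^\vee(F)=f/b_0$ and $1/f(F^\vee)=f^\vee/b_0$. Since $b_0\in A^\times$, the substitutions $y=F(x)$ and $x=F^\vee(y)$ define $A$-algebra homomorphisms between $A[y,1/f^\vee]$ and $A[x,1/f]$. These are subrings of $\C(y)$ and $\C(x)$. So the two homomorphisms are mutually inverse, and \eqref{three} holds in $A[y,1/f^\vee]$ with $L=y$. Taking points with values in the $A$-algebra $B$ gives the lemma.
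\end{proof}

\section{The discrete Fourier transform of $\chi(f)$}\label{sec:fourier}

\begin{prop}\label{closed}
If $L\notin\Omega^\vee(R)$, then $S(L)=0$. If $L\in\Omega^\vee(R)$, then
\begin{equation}\label{formula}
S(L)=q^{mn/2}\,\chi\Big(\frac{a^db_0}{f^\vee(L)}\Big)\,\psi(ad)\,\alpha^n\,\leg\big(2^nh^\vee(L)\big)^m .
\end{equation}
\end{prop}

\begin{proof}
Replacing $x$ by $ax$, we get
\[
S(L)=\sum_{x\in\Omega(R)}T(x),\qquad T(x):=\chi(a^df(x))\,\psi(aL\cdot x).
\]
Let $x\in\Omega(R)$ and $z\in JR^n$, and put $t:=F(x)\cdot z\in J$. Since $J^3=0$ and $(\partial_i\partial_jf)/f=F_iF_j+H_{ij}$, Taylor's formula for the polynomial $f$ reads
\[
\frac{f(x+z)}{f(x)}=1+t+\tfrac12t^2+\tfrac12H(x)[z]
=\big(1+t+\tfrac12t^2\big)\big(1+\tfrac12H(x)[z]\big).
\]
By Lemma \ref{unit}, it follows that
\begin{equation}\label{key}
T(x+z)=T(x)\;\psi\big(a(L-F(x))\cdot z\big)\;\chi\big(1+\tfrac12H(x)[z]\big).
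\end{equation}

The set $\Omega(R)$ is a union of cosets $x+IR^n$, and $F$ is constant modulo $J$ on each of them. For $z\in IR^n$ the last factor of \eqref{key} is $1$, because $I^2=0$. By \eqref{orth}, the sum of $T$ over $x+IR^n$ thus vanishes unless $F(x)\equiv L\bmod J$. Hence
\begin{equation}\label{local}
S(L)=\sum_{\substack{x\in\Omega(R)\\ F(x)\equiv L\bmod J}}T(x).
\end{equation}

If $L\notin\Omega^\vee(R)$, this sum is empty, since $f^\vee(F(x))$ is always a unit and $J\subset\pi R$. If $L\in\Omega^\vee(R)$, put $c:=F^\vee(L)$. By Lemma \ref{duality} for $B=R/J$, the sum \eqref{local} runs exactly over $c+JR^n$. As $F(c)=L$, formula \eqref{key} at $x=c$ gives
\[
S(L)=T(c)\sum_{z\in JR^n}\chi\big(1+\tfrac12H(c)[z]\big).
\]
By \eqref{three} we have $T(c)=\chi(a^db_0/f^\vee(L))\,\psi(ad)$ and $\det H(c)=h^\vee(L)^{-1}$. Lemma \ref{gauss} now yields \eqref{formula}.
\end{proof}

\section{Application to the Fundamental Theorem}\label{sec:applic}

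\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Part (2) of Theorem \ref{thmA} is the first assertion of Proposition \ref{closed}. For the rest, apply the proposition also to $GL_1$ acting on a line, with the relative invariants $x^d$ and $y^d$, at the point $1$. The logarithmic gradients are $d/x$ and $d/y$, so that $b_0$ and $h^\vee(1)$ become $d^d$ and $-d$. In particular $\cP$ is good for this space too, and \eqref{formula} gives, with the same $a$,
\begin{equation}\label{line}
\sum_{t\in R}\chi^d(t)\psi(t)=q^{m/2}\,\chi(a^dd^d)\,\psi(ad)\,\alpha\,\leg(-2d)^m\neq0 .
\end{equation}
Return to the given $f$, let $f^\vee(L)$ be a unit, and divide \eqref{formula} by \eqref{line}. The factors involving $a$ cancel. Since $2^n/(-2d)$ equals $-d\,2^{n-1}$ up to the square of a unit, we obtain
\[
\frac{S(L)}{\sum_{t\in R}\chi^d(t)\psi(t)}
=q^{m(n-1)/2}\,\chi\Big(\frac{b_0f^\vee(L)^{-1}}{d^d}\Big)\,\alpha^{n-1}\,
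\leg\big(-d\,2^{n-1}h^\vee(L)\big)^m .
\]
This is Theorem \ref{thmA}(1) with the constants of Theorem \ref{thmB}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} R.~Cluckers and A.~Herremans, \emph{The fundamental theorem of prehomogeneous vector spaces modulo $p^m$} (with an appendix by F.~Sato), Bull. Soc. Math. France \textbf{135} (2007), 475--494; arXiv:math/0408139.

\bibitem{DF} R.~Dabrowski and B.~Fisher, \emph{A stationary phase formula for exponential sums over $\mathbb{Z}/p^m\mathbb{Z}$ and applications to $GL(3)$-Kloosterman sums}, Acta Arith. \textbf{80} (1997), 1--48.

\bibitem{DG} J.~Denef and A.~Gyoja, \emph{Character sums associated to prehomogeneous vector spaces}, Compositio Math. \textbf{113} (1998), 273--346.

\bibitem{EKP} P.~Etingof, D.~Kazhdan and A.~Polishchuk, \emph{When is the Fourier transform of an elementary function elementary?}, Selecta Math. (N.S.) \textbf{8} (2002), 27--66; arXiv:math/0003009.

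\bibitem{Fisher} B.~Fisher, \emph{The stationary-phase method for exponential sums with multiplicative characters}, J. Number Theory \textbf{96} (2002), 201--224.

\bibitem{Gyoja} A.~Gyoja, \emph{Theory of prehomogeneous vector spaces without regularity condition}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991), 861--922.

\bibitem{Igusa} J.~Igusa, \emph{Some results on $p$-adic complex powers}, Amer. J. Math. \textbf{106} (1984), 1013--1032.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{KP} D.~Kazhdan and A.~Polishchuk, \emph{Generalized character sums associated to regular prehomogeneous vector spaces}, Geom. Funct. Anal. \textbf{10} (2000), 1487--1506; arXiv:math/9906173.

\bibitem{Lamprecht} E.~Lamprecht, \emph{Allgemeine Theorie der Gau{\ss}schen Summen in endlichen kommutativen Ringen}, Math. Nachr. \textbf{9} (1953), 149--196.

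\bibitem{Odoni} R.~Odoni, \emph{On Gauss sums $(\mathrm{mod}\ p^n)$, $n\geq2$}, Bull. London Math. Soc. \textbf{5} (1973), 325--327.

\bibitem{Sato} M.~Sato, \emph{Theory of prehomogeneous vector spaces (algebraic part)}, notes by T.~Shintani, translated by M.~Muro, Nagoya Math. J. \textbf{120} (1990), 1--34.

\bibitem{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\end{thebibliography}

\end{document}
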